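\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title{Fourier interpolation and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kulikov's density theorem for Fourier interpolation formulas, in the form $n_\Lambda(R_1)+n_M(R_2)\ge 4R_1R_2-C\log^2(4R_1R_2)$. The Schwarz lemma, applied to one rational function, takes the place of local cosine bases and of eigenvalue estimates for localization operators.
\end{abstract}
\maketitle

\section{Introduction}
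Radchenko and Viazovska \cite{RV} discovered a formula which recovers an even Schwartz function $f$ from the values of $f$ and of $\hat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx$ at the square roots of the nonnegative integers. Another such formula, involving the zeros of the zeta function, was found by Bondarenko, Radchenko and Seip \cite{BRS}. How few nodes can a formula of this kind have? For a multiset $\Lambda\subset\R$, let $n_\Lambda(R)$ count its elements in $[-R,R]$ with multiplicity. Kulikov \cite{K} showed that, up to a logarithmic error, one needs at least as many nodes as Slepian's $4WT$ Theorem \cite{S} suggests.

\begin{theorem}[Kulikov]\label{main}
Suppose that multisets $\Lambda,M\subset\R$, maps $r:\Lambda\to\Z_{\ge0}$, $k:M\to\Z_{\ge0}$ and functions $a_\lambda,b_\mu:\R\to\Cm$ satisfy
\begin{equation}\label{formula}
f(x)=\sum_{\lambda\in\Lambda}f^{(r(\lambda))}(\lambda)a_\lambda(x)+\sum_{\mu\in M}\hat f^{(k(\mu))}(\mu)b_\mu(x)
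\end{equation}
for every $f\in C_c^\infty(\R)$ and $x\in\R$. Suppose also that $b_\mu(x)$ grows at most polynomially in $\mu$ and $x$, and that for some $L$ we have $k\le L$ on $M$ and $n_M(R)\le R^L$ for all large $R$. Then there is a constant $C$, depending only on the formula, such that
\begin{equation}\label{bound}
n_\Lambda(R_1)+n_M(R_2)\ge 4R_1R_2-C\log^2(4R_1R_2),\qquad R_1,R_2>1.
\end{equation}
\end{theorem}

The preprint version of \cite{K} has $\log^{2+\eps}$ in place of $\log^2$. That statement follows from \eqref{bound}, since $\log(4R_1R_2)>1$. We claim no novelty for the exponent $2$: as we recall, it appears in the journal version of \cite{K}, where it is derived from the eigenvalue bound of \cite{KRD}. Our contribution is the proof, which uses only linear algebra, the maximum principle and Cauchy's inequality.

We keep the plan of \cite{K}. One counts dimensions to find a function supported in $[-R_1,R_1]$ which annihilates the terms of \eqref{formula} with $|\lambda|\le R_1$ and $|\mu|\le R_2$, and one shows that the other terms are too small to reconstruct it. The difficulty is to make $\hat f$ very small outside $[-R_2,R_2]$ while retaining almost $4R_1R_2$ free parameters. In the preprint this rests on Israel's analysis \cite{I} of a local cosine basis with Gevrey cutoffs, supplemented by the Landau--Kolmogorov inequality. One may start instead from estimates for the eigenvalues of the time-frequency localization operator, such as those of Karnik, Romberg and Davenport \cite{KRD} or the recent ones in \cite{A,K2,KL}. One then needs the proof of such an estimate, as well as a passage from $L^2$ concentration of eigenfunctions to pointwise bounds for smooth functions.

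Here we use ordinary trigonometric polynomials, cut off to one period. The Fourier transform of such a function is a sine times a rational function $G$, and in general it decays slowly. We therefore add to the linear system $2m^2$ equations, which say that $G$ has zeros of order $m$ at $2m$ dyadically spaced points. By the Schwarz lemma, they force $|G|\le2^{-m}$ at all the unwanted frequencies. Taking $m$ to be a multiple of $\log(4R_1R_2)$ gives \eqref{bound}.

The mechanism behind this step is classical. Rational functions with geometrically spaced zeros go back to Zolotarev and to Newman \cite{N}, and the bounds of Beckermann and Townsend \cite{BT} for Zolotarev numbers are an input to \cite{KRD}. Expanding the Cauchy kernel on well separated dyadic blocks is the idea of the fast multipole method \cite{GR}. The closest relative of our lemma that we know is in the work of Kulikov and Dam Larsen \cite{KL}, who split the operator attached to a Whitney interval into rank two pieces with geometrically decreasing norms. Our point is that prescribing the zeros of a single test function makes both the operator and the localized basis unnecessary.

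\section{Rational functions with dyadic zeros}
Let $N\ge1$ be an integer and let $T>0$. To complex numbers $c_j$, $|j|<N$, we attach the functions
\begin{equation}\label{gG}
g(x)=\frac{\pi}{T}\,\mathbf 1_{[-T/2,T/2]}(x)\sum_{|j|<N}(-1)^jc_je^{2\pi ijx/T},
\qquad
G(z)=\sum_{|j|<N}\frac{c_j}{z-j}.
\end{equation}
Termwise integration gives
\begin{equation}\label{ghat}
\hat g(\zeta)=\sin(\pi T\zeta)\,G(T\zeta),\qquad \zeta\in\Cm,
\end{equation}
the singularities being removable. In particular $|\hat g(j/T)|=\pi|c_j|$ for $|j|<N$.

\begin{lemma}\label{zeros}
Let $m\ge1$ be an integer. Suppose that $\sum|c_j|=1$ and that $G$ vanishes to order at least $m$ at each of the points $\pm(N+3\cdot2^l)$, $l=1,\dots,m$. If $t$ is real, $|t|\ge N+4$ and $|z-t|\le1$, then $|G(z)|\le2^{-m}$.
\end{lemma}

\begin{proof}
By symmetry we may take $t>0$. If $t>N+2^{m+2}$, then $|z-j|\ge2^m$ for all $|j|<N$ and we are done. Otherwise $2^{l+1}\le t-N\le2^{l+2}$ for some $l\in\{1,\dots,m\}$. Put $\rho=3\cdot2^l$ and $w=N+\rho$, so that $|z-w|\le2^l+1\le\rho/2$. The disk $|\zeta-w|\le\rho$ lies in the half-plane $\operatorname{Re}\zeta\ge N$, where $G$ is analytic and $|G|\le1$. The Schwarz lemma, that is, the maximum principle for $G(\zeta)/(\zeta-w)^m$ on this disk, yields
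\[
|G(z)|\le\left(\frac{|z-w|}{\rho}\right)^m\le2^{-m}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
Constants implied by $\lesssim$ depend only on the formula \eqref{formula}. After increasing $L$, we may assume that it is a positive integer and that $|b_\mu(x)|\lesssim(1+|x|)^L(1+|\mu|)^L$. Fix once and for all a smooth $\phi\ge0$ supported in $[-\frac18,\frac18]$ with $\int\phi=1$. Then
\begin{equation}\label{phi}
|\hat\phi(u)|\ge\tfrac12\quad(-1\le u\le1),
\qquad
|\hat\phi(u)|\lesssim|u|^{-2L-1}\quad(|\operatorname{Im}u|\le1).
\end{equation}
The first bound holds because $\operatorname{Re}\hat\phi(u)\ge\cos\frac\pi4$, and the second follows by integration by parts.

Write $D=4R_1R_2$ and $n=n_\Lambda(R_1)+n_M(R_2)$. We will show that there is a constant $K$, depending only on the formula, such that for every integer $m\ge1$
\begin{equation}\label{claim}
n+2m^2\le D-13\quad\Longrightarrow\quad 2^m\le KD^{4L+3}.
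\end{equation}
This suffices. Indeed, the least $m\ge1$ with $2^m>KD^{4L+3}$ satisfies $m\lesssim\log D$, and for this $m$ \eqref{claim} gives $n>D-13-2m^2\ge D-C\log^2D$.

So let $n+2m^2\le D-13$, and put
\[
N=\lfloor D/2\rfloor-5\ge2,\qquad T=\frac{N+4}{R_2}.
\]
Let $f$ be the convolution of the function $g$ from \eqref{gG} with $R_2\phi(R_2x)$. It is smooth, and it is supported in $[-R_1,R_1]$ because $\frac T2+\frac1{8R_2}\le\frac{N+5}{2R_2}\le R_1$. In particular $T\le 2R_1\le D$. By \eqref{ghat},
\begin{equation}\label{fhat}
\hat f(\zeta)=\sin(\pi T\zeta)\,G(T\zeta)\,\hat\phi(\zeta/R_2).
\end{equation}
We require that $G$ have the zeros listed in Lemma \ref{zeros}, and that
\begin{equation}\label{nodes}
f^{(r(\lambda))}(\lambda)=0\quad(\lambda\in\Lambda,\ |\lambda|\le R_1),
\qquad
\hat f^{(k(\mu))}(\mu)=0\quad(\mu\in M,\ |\mu|\le R_2).
\end{equation}
These are $2m^2+n$ homogeneous linear equations in the $2N-1>D-13$ unknowns $c_j$, so they have a solution with $\sum|c_j|=1$.

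The resulting $f$ is not too small. By \eqref{phi} we have $|\hat f(j/T)|=\pi|c_j|\,|\hat\phi(\frac j{N+4})|\ge|c_j|$ for $|j|<N$, whence
\begin{equation}\label{lower}
1\le\sum_{|j|<N}|\hat f(j/T)|\le(2N-1)\cdot2R_1\|f\|_\infty\le D^2\|f\|_\infty.
\end{equation}

To bound $f$ from above, take $\mu\in M$ with $|\mu|>R_2$ and consider the three factors of \eqref{fhat} on the circle $|\zeta-\mu|=1/T$. The first has modulus at most $e^\pi$. The second has modulus at most $2^{-m}$, by Lemma \ref{zeros} with $t=T\mu$. The third is $\lesssim(R_2/|\mu|)^{2L+1}$ by \eqref{phi}, since $\zeta/R_2$ lies within $\frac1{N+4}<\frac12$ of the real number $\mu/R_2$, whose modulus exceeds $1$. As $k(\mu)\le L$ and $T,R_2\le D$, Cauchy's inequality gives
\[
|\hat f^{(k(\mu))}(\mu)|\lesssim T^{k(\mu)}\,2^{-m}\left(\frac{R_2}{|\mu|}\right)^{2L+1}\le2^{-m}D^{3L+1}|\mu|^{-2L-1}.
\]
All the other terms of \eqref{formula} vanish, either by \eqref{nodes} or because $\lambda$ lies outside the support of $f$. For $|x|\le R_1$ and $|\mu|>R_2$ we have $|b_\mu(x)|\lesssim D^L|\mu|^L$, and therefore
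\begin{equation}\label{upper}
\|f\|_\infty\lesssim2^{-m}D^{4L+1}\sum_{\mu\in M,\ |\mu|>1}|\mu|^{-L-1}\lesssim2^{-m}D^{4L+1}.
\end{equation}
Here the sum is finite, being at most $\sum_{s\ge0}2^{-s(L+1)}n_M(2^{s+1})$. Together, \eqref{lower} and \eqref{upper} prove \eqref{claim}, and with it the theorem.\qed

\section{Concluding remarks}
We end with two variants that need no new argument and a comment on the error term.
\begin{enumerate}[(1)]
\item The version for even or odd functions given in \cite{K} is also covered. If \eqref{formula} is assumed only for one parity, take $\phi$ even and $c_{-j}=\pm c_j$. This leaves at least $N-1>D/2-7$ unknowns, so \eqref{claim} holds with $D/2-7$ in place of $D-13$. We obtain
\[
n_\Lambda(R_1)+n_M(R_2)\ge2R_1R_2-C\log^2(4R_1R_2).
\]

\item The growth of $b_\mu(x)$ in $x$ was used only in \eqref{upper}. Suppose merely that $|b_\mu(x)|\le B(R)(1+|\mu|)^L$ for $|x|\le R$, with an arbitrary function $B\ge1$. Then the conclusion of \eqref{claim} becomes $2^m\le KB(R_1)D^{3L+3}$, and \eqref{bound} holds with the error term $C\log^2(4R_1R_2B(R_1))$.

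\item The two logarithms in \eqref{bound} are the number of prescribed zeros and their order. By \cite[Theorem 1.7]{K2} and the min-max principle, there is an absolute constant $A$ such that, for large $D$, every subspace of $L^2(-R_1,R_1)$ of dimension at least $D-2\log^2D$ contains a unit vector $f$ with $\int_{|\xi|>R_2}|\hat f|^2\ge D^{-A}$. So a loss of order $\log^2D$ is unavoidable for any space of test functions whose Fourier tails must be smaller than a large negative power of $D$. We do not know whether some interpolation formula attains this loss.
\end{enumerate}

\end{document}
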